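# Proportionally Fair Clustering in Normed Spaces: Lower Bounds for Freely Placed Centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A clustering is ρ-proportionally fair if no group large enough to deserve a center can find a point that is more than ρ times closer to each of its members. When centers may be placed anywhere in a normed space, ρ = 2 is achievable. To our knowledge, the best lower bound in any normed space is 1.4, proved by Micha and Shah for the ℓ₁ and ℓ∞ norms. We raise it to $(5+4\sqrt2)/7\approx1.522$ for ℓ₁, to $3/2$ for ℓ∞, and to $(3+\sqrt{17})/4\approx1.781$ for general norms. The first and third bounds also apply to approximate plurality points. For profiles in which one location holds almost half of the agents, we determine the optimal single-center factor exactly: it is $(5+4\sqrt2)/7$, both for ℓ₁ and over all norms. For unrestricted profiles, a gap to the upper bound of 2 remains.

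## 1 Introduction

> Why so much stability?
> (Gordon Tullock, 1981)

We consider a setting in which $n$ agents are points in a normed space and $k$ centers are to be placed in the same space. Each agent wants to be close to some center. The centers may be public facilities, representatives of a data set, or political platforms. Chen et al. (2019) proposed that any $n/k$ agents are entitled to a center of their own. Such a group has a complaint if there is a point that all of its members find much closer than the chosen centers. The basic question is how large an improvement must be tolerated before a clustering without complaints is guaranteed to exist.

The same question arises in spatial voting. A point that no majority wishes to leave rarely exists in two or more dimensions. Aronov et al. (2021) therefore introduced $\beta$-plurality points, which are stable once distances to the incumbent are discounted by a factor $\beta$.

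In arbitrary metric spaces, Chen et al. (2019) showed that the factor $1+\sqrt2$ is achievable. Cookson et al. (2026b) recently obtained the factor 2 whenever the agents' own locations are available as centers, and this is optimal in that generality. The known hard instances, however, rely on a shortage of locations. In a normed space every compromise between two proposals is itself a proposal, and one would expect this freedom to help.

Micha and Shah (2020) began the study of how much it helps. They proved lower bounds of $2/\sqrt3$ for the Euclidean norm and of 1.4 for the ℓ₁ and ℓ∞ norms, and left the optimal factors open. The difficulty with lower bounds is that a continuum of clusterings must be ruled out.

**Contributions.** We prove three new lower bounds and one matching upper bound.

1. Under ℓ₁, no factor below $(5+4\sqrt2)/7$ is achievable. Dimension seven already gives $35/23$.
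2. Under ℓ∞, no factor below $3/2$ is achievable, even in dimension three.
3. No factor below $(3+\sqrt{17})/4$ is achievable in all normed spaces. Hence convexity alone cannot improve the metric guarantee of 2 by more than 11 percent.
4. For a single center and the class of *apex profiles*, the factor $(5+4\sqrt2)/7$ is achievable in every normed space, and this is optimal.

We do not determine the optimal factors for unrestricted profiles. Our proofs are elementary and use no outside results.

## 2 Model and Axioms

This section fixes the notation, states the fairness requirements, and records two lemmas used throughout.

### 2.1 Model

Let $E$ be a finite-dimensional real normed space. We write $\ell_1^d$ and $\ell_\infty^d$ for $\mathbb R^d$ with the norms $\sum_c|x_c|$ and $\max_c|x_c|$. There is a set $N=\{1,\dots,n\}$ of agents. A *profile* assigns a location $v_i\in E$ to each agent, and several agents may share a location.

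A *clustering with $k$ centers* is a nonempty set $X\subset E$ of at most $k$ points. When $X$ is clear from the context, we write
$$D(p)=\min_{x\in X}\|p-x\|.$$
Throughout, $\rho\ge1$.

### 2.2 Proportional Fairness

**Definition 1 (Blocking).** A nonempty set $S\subseteq N$ *$\rho$-blocks* $X$ if there is a point $y\in E$ such that
$$\rho\,\|v_i-y\|<D(v_i)\qquad\text{for all } i\in S.$$

**Definition 2 (Hare and Droop fairness).** A clustering with $k$ centers is *Hare $\rho$-fair* if no set of at least $n/k$ agents $\rho$-blocks it. It is *Droop $\rho$-fair* if no set of more than $n/(k+1)$ agents $\rho$-blocks it.

Hare $\rho$-fairness is the axiom of Chen et al. (2019), and Droop $\rho$-fairness implies it. For $k=1$, the sets that matter under the Droop version are the strict majorities. A Droop $\rho$-fair center is thus a $(1/\rho)$-plurality point, in the formulation of Filtser and Filtser (2021).

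For agents at two locations, blocking has a simple description.

**Lemma 1.** *Let $X$ be a clustering and let $p,q\in E$. There is a point $y$ with $\rho\|p-y\|<D(p)$ and $\rho\|q-y\|<D(q)$ if and only if*
$$D(p)+D(q)>\rho\|p-q\|.$$

*Proof.* Necessity follows from the triangle inequality. Conversely, suppose that the displayed inequality holds. If $D(p)=0$, then $D(q)\le\|p-q\|$, a contradiction. So $D(p)>0$, and likewise $D(q)>0$. Let
$$y=\frac{D(q)\,p+D(p)\,q}{D(p)+D(q)}.$$
Then $\|p-y\|=D(p)\|p-q\|/(D(p)+D(q))<D(p)/\rho$, and the same holds for $q$. ∎

**Example 1.** In $\ell_1^3$, place two agents at the origin and one at each of $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$. Consider the single center $(t,t,t)$ with $0\le t\le1$. Its distance is $3t$ from the origin and $2-t$ from the other three locations.

The last three agents $\rho$-block with $y=(1,1,1)$ whenever $\rho<2-t$. By Lemma 1, the two agents at the origin and any third agent $\rho$-block whenever $\rho<1+t$. So no center on this diagonal is Droop $\rho$-fair for $\rho<3/2$.

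We prove our lower bounds for the Droop quota and transfer them to the Hare quota by taking distant copies. Distant copies already appear in Chen et al. (2019), and Cookson et al. (2026a) use such a transfer for $k=1$. The proof of the version we need is in the appendix.

**Lemma 2.** *Suppose that a profile of $n$ agents in $E$ has no Droop $\rho$-fair clustering with $k$ centers. Let $s=\lfloor n/(k+1)\rfloor+1$ and $1\le\rho'<\rho$. Then some profile of $sn$ agents in $E$ has no Hare $\rho'$-fair clustering with $s(k+1)-1$ centers.*

## 3 Apex Profiles

We begin with a class of profiles for which the single-center problem can be solved exactly. The name comes from the apex games of cooperative game theory.

**Definition 3 (Apex profile).** A profile is an *apex profile* if there is a location $o$, the *apex*, with the following property. For every other occupied location $b$, the locations $o$ and $b$ together hold at least $n/2$ agents.

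The profile in Example 1 is an apex profile, as is any profile with $\lfloor n/2\rfloor$ agents at one location. For $0\le\lambda\le1$, define
$$r(\lambda)=\frac{1+\lambda}{1-\lambda+2\lambda^2}.$$
The derivative of $r$ has the sign of $1-2\lambda-\lambda^2$. The maximum of $r$ is therefore
$$\rho_{\mathrm A}=r(\sqrt2-1)=\frac{5+4\sqrt2}{7}=1.5224\ldots$$

**Proposition 1.** *In every normed space, every apex profile has a Droop $\rho_{\mathrm A}$-fair center.*

*Proof.* Translate the apex to the origin. If it holds at least $n/2$ agents, choose it as the center. Every strict majority then contains an agent at distance zero and cannot block.

Otherwise, let $B$ be the set of the other occupied locations. The function
$$y\mapsto\max_{b\in B}\frac{\|b-y\|}{\|b\|}$$
is continuous and tends to infinity with $\|y\|$. Let $\lambda$ be its minimum, attained at $y^*$. Comparison with $y=0$ gives $\lambda\le1$. Choose the center $x=ty^*$, where
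$$t=\frac{1-\lambda}{1-\lambda+2\lambda^2}\in[0,1].$$
This value satisfies $1+2t\lambda=r(\lambda)$ and $1-t+t\lambda=\lambda r(\lambda)$. For every $b\in B$, the triangle inequality gives
$$D(b)\le(1-t)\|b\|+t\|b-y^*\|\le(1-t+t\lambda)\|b\|,\tag{1}$$
$$D(0)=t\|y^*\|\le t(1+\lambda)\|b\|.\tag{2}$$

Let $S$ be a strict majority. Suppose first that $S$ contains an agent at the apex. Since the apex holds fewer than $n/2$ agents, $S$ also contains an agent at some $b\in B$. Adding (1) and (2) gives $D(0)+D(b)\le r(\lambda)\|b\|$. By Lemma 1, $S$ does not $r(\lambda)$-block.

Suppose next that $S$ contains no agent at the apex. By Definition 3, it contains an agent at every location of $B$. For any $y$, the minimality of $\lambda$ yields some $b\in B$ with $\|b-y\|\ge\lambda\|b\|$. By (1), $r(\lambda)\|b-y\|\ge D(b)$, so again $S$ does not $r(\lambda)$-block.

Since $r(\lambda)\le\rho_{\mathrm A}$, the claim follows. ∎

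## 4 The Case of ℓ₁

We now show that the factor in Proposition 1 cannot be improved, even under the Manhattan norm. Example 1 is the case $d=3$, $m=1$ of the construction.

**Proposition 2.** *Let $m\ge1$ and $d\ge3m$ be integers. There is an apex profile in $\ell_1^d$ that has no Droop $\rho$-fair center for any $\rho<r\big(m/(d-m)\big)$.*

*Proof.* Put $u=d-m$ and $M=\binom dm$. The assumption on $\rho$ reads
$$\rho\,(u^2-um+2m^2)<u(u+m).\tag{3}$$

For each $m$-element set $A\subseteq\{1,\dots,d\}$, let $b_A$ be the vector that is 0 on $A$ and 1 elsewhere. Place one agent at each $b_A$ and $M-1$ agents at the origin. There are $2M-1$ agents, so any $M$ of them form a strict majority, and the origin is an apex.

Let $x$ be any center. Truncating its coordinates to $[0,1]$ does not increase its distance from any agent, so we may assume that $x\in[0,1]^d$. By symmetry, we may also assume that $x_1\ge\dots\ge x_d$. Put $\sigma=x_1+\dots+x_m$. We have
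$$D(0)=\sum_c x_c,\qquad D(b_A)=u-\sum_c x_c+2\sum_{c\in A}x_c.\tag{4}$$

*Case 1: $2\sigma>(\rho-1)u$.* For $A=\{1,\dots,m\}$, equation (4) gives
$$D(0)+D(b_A)=u+2\sigma>\rho u=\rho\|b_A\|.$$
By Lemma 1, the $M$ agents at $0$ and $b_A$ together $\rho$-block.

*Case 2: $2\sigma\le(\rho-1)u$.* We show that the $M$ agents away from the origin $\rho$-block. Let $\theta=x_m$, so that $\theta\le\sigma/m$. Write $x_c=\theta+e_c-z_c$, where
$$e_c=\max\{x_c-\theta,0\},\qquad z_c=\max\{\theta-x_c,0\}.$$
Then $\sum_c e_c=\sigma-m\theta$. Define $y\in[0,1]^d$ by $y_c=1-z_c/\rho$. For every $A$,
$$\rho\|b_A-y\|=\rho m+\sum_c z_c-2\sum_{c\in A}z_c.$$
When this is subtracted from $D(b_A)$ in (4), the terms involving $z$ cancel:
$$
\begin{aligned}
D(b_A)-\rho\|b_A-y\|
&=u-\rho m-(d-2m)\theta-\sum_c e_c+2\sum_{c\in A}e_c\\
&\ge u-\rho m-(d-3m)\theta-\sigma\\
&\ge u-\rho m-\frac{(u-m)\sigma}{m}\\
&\ge\frac{u(u+m)-\rho\,(u^2-um+2m^2)}{2m}.
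\end{aligned}
$$
The third line uses $d\ge3m$ and $\theta\le\sigma/m$. The fourth uses the assumption of Case 2. By (3), the last expression is positive. ∎

The ratio $m/(d-m)$ can be any rational number in $(0,1/2]$, and so can be arbitrarily close to $\sqrt2-1$. Together with Proposition 1 and Lemma 2, this gives two corollaries.

**Corollary 1.** *The smallest $\rho$ for which every apex profile has a Droop $\rho$-fair center is $(5+4\sqrt2)/7$. This holds both over the spaces $\ell_1^d$ and over all normed spaces.*

**Corollary 2.** *For every $\rho<(5+4\sqrt2)/7$, some instance under the ℓ₁ norm has no Hare $\rho$-fair clustering. For every $\beta\in(4\sqrt2-5,\,1]$, some profile under the ℓ₁ norm has no $\beta$-plurality point.*

**Remark 1.** A small dimension gives almost the whole bound. For $d=7$ and $m=2$, the profile has 41 agents and $r(2/5)=35/23=1.5217\ldots$

## 5 The Case of ℓ∞

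Under the maximum norm we use two centers, and the obstruction is an odd cycle.

**Proposition 3.** *There is a profile of five agents in $\ell_\infty^3$ that has no Droop $\rho$-fair clustering with two centers for any $\rho<3/2$.*

*Proof.* Index the agents modulo 5 and place them at
$$v_0=(0,1,2),\quad v_1=(1,0,1),\quad v_2=(2,1,0),\quad v_3=(2,2,1),\quad v_4=(1,2,2).$$
Then $\|v_i-v_{i+1}\|=1$ and $\|v_i-v_{i+2}\|=2$ for all $i$.

Suppose that $X$ is Droop $\rho$-fair, and write $D_i=D(v_i)$. Any two agents exceed the quota $5/3$, so Lemma 1 gives
$$D_i+D_{i+1}\le\rho\qquad\text{for all } i.\tag{5}$$
Color each agent by a nearest center. If $i$ and $j$ have the same color, then $D_i+D_j\ge\|v_i-v_j\|$.

The pairs at distance 2 form a cycle of length five, so one of them is monochromatic. After rotating the indices, agents 0 and 2 have the same color, say red. There are three cases.

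(i) Agents 3 and 4 have the same color. Then $D_0+D_2\ge2$ and $D_3+D_4\ge1$, so $(D_2+D_3)+(D_4+D_0)\ge3$.

In the remaining cases, exactly one of agents 3 and 4 is red. The reflection that exchanges 0 with 2 and 3 with 4 preserves all distances between agents. We may therefore assume that 3 is red and 4 is blue.

(ii) Agent 1 is red. Then $D_0+D_3\ge2$ and $D_1+D_2\ge1$, so $(D_0+D_1)+(D_2+D_3)\ge3$.

(iii) Agent 1 is blue. Then $D_1+D_4\ge2$ and $D_2+D_3\ge1$, so $(D_1+D_2)+(D_3+D_4)\ge3$.

In each case, (5) gives $2\rho\ge3$. ∎

Lemma 2, with $s=2$, yields the following.

**Corollary 3.** *For every $\rho<3/2$, some profile of ten agents in $\ell_\infty^3$ has no Hare $\rho$-fair clustering with five centers.*

## 6 General Norms

The center in Proposition 1 protects itself by moving toward the apex, which almost every majority needs. To obtain a larger bound, we replace the apex by many scattered agents. A majority can then leave out the few agents toward whom the center has moved. We choose the norm so that moving toward all of them at once gains nothing.

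Let $\delta=(1+\sqrt{17})/2=2.56\ldots$ Since $\delta^2=\delta+4$, we can define
$$\rho_{\mathrm N}=\frac{\delta+1}{2}=\frac{\delta+2}{\delta}=\frac{3+\sqrt{17}}{4}=1.7807\ldots$$

### 6.1 The Space and the Profile

Fix an integer $m\ge2$. Consider the graph with vertex set
$$V=\{c\}\cup\{b_1,\dots,b_m\}\cup\{w_1,\dots,w_m\}\cup\{a_1,\dots,a_{m^2-1}\}$$
and the following edges, for all $i$ and $j$:

- $c\,b_j$, of length 1;
- $b_jw_j$, of length $\delta-1$;
- $w_ja_i$, of length 1.

Call a function $f:V\to\mathbb R$ *admissible* if $|f(p)-f(q)|$ is at most the length of $pq$ for every edge $pq$. For $z\in\mathbb R^V$ with coordinate sum zero, put
$$\|z\|=\sup\Big\{\sum_{p\in V}f(p)z(p)\ :\ f\text{ admissible}\Big\}.$$
The supremum is finite because the graph is connected. It is positive for $z\ne0$ because a small multiple of $z$ is admissible. It is therefore a norm, namely the transportation norm of Arens and Eells (1956).

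It is convenient to work in the translate of this space that consists of the vectors with coordinate sum one. We identify each vertex with its unit vector. The definition has two immediate consequences.

- The distance between the ends of an edge is at most the length of the edge.
- If $f$ is admissible and $f(p)=0$, then every point $x$ satisfies
$$\|x-p\|\ge\sum_{q\in V}f(q)x(q).\tag{6}$$

The coordinates of $x$ in (6) may be negative.

The profile has $m$ agents at each $b_j$ and one agent at each $a_i$. There are $2m^2-1$ agents in total, so any $m^2$ of them form a strict majority.

### 6.2 Every Center Is Blocked

**Proposition 4.** *Let $\rho<\rho_{\mathrm N}$ and $m>5/(\rho_{\mathrm N}-\rho)$. The profile above has no Droop $\rho$-fair center.*

*Proof.* Put $\gamma=\rho_{\mathrm N}-\rho$, and suppose that $x$ is Droop $\rho$-fair. Relabel so that $D(b_1)\le D(b_2)\le\dots\le D(b_m)$.

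*Step 1: two of the points $b_j$ are close to $x$.* We claim that
$$D(b_1)+D(b_2)\le2\rho.\tag{7}$$
Suppose not. Then $D(b_1)>0$, since otherwise $D(b_2)\le\|b_1-b_2\|\le2$ and (7) would hold. Let
$$s=\frac{D(b_2)-D(b_1)}{D(b_1)+D(b_2)},\qquad y=(1-s)c+s\,b_1.$$
Then $\|y-b_1\|\le1-s<D(b_1)/\rho$. For $j\ge2$, we have $\|y-b_j\|\le1+s<D(b_2)/\rho\le D(b_j)/\rho$. So the $m^2$ agents at $b_1,\dots,b_m$ would $\rho$-block, a contradiction.

*Step 2: most coordinates of $x$ are small.* By (7), $D(c)\le D(b_1)+1\le3$. Every edge has length at least 1, so the indicator function of any vertex set is admissible. Applying (6) with $p=c$ gives
$$\sum_{q\in U}x(q)\le3\qquad\text{for every } U\subseteq V\setminus\{c\}.$$
Hence at most $m-1$ indices $i$ have $x(a_i)>3/m$. The set
$$I=\{i: x(a_i)\le3/m\}$$
thus has at least $m^2-m$ elements. Taking $U$ to consist of all the $b_l$ and $w_l$, we also find an index $j$ with $x(b_j)+x(w_j)\le3/m$. Fix this $j$. The agents at $b_j$ and at the points $a_i$ with $i\in I$ form a strict majority. We show that they $\rho$-block.

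*Step 3: $x$ is not close to both $a_i$ and $b_j$.* Fix $i\in I$ and consider the following functions.

| | $c$ | $b_l$ | $w_l$ | $a_{i'}$ | exceptions |
|---|---|---|---|---|---|
| $g$ | $\delta+1$ | $\delta$ | $1$ | $2$ | $g(a_i)=0$ |
| $h$ | $1$ | $2$ | $\delta+1$ | $\delta$ | $h(b_j)=0,\ h(w_j)=\delta-1$ |

Across every edge, each function changes by exactly the length of the edge, so both are admissible. Their sum is $\delta$ at $a_i$, $b_j$ and $w_j$, and is $\delta+2$ everywhere else. Since the coordinates of $x$ sum to one, (6) gives
$$D(a_i)+D(b_j)\ge\delta+2-2\big(x(a_i)+x(b_j)+x(w_j)\big)\ge\delta\rho_{\mathrm N}-\frac{12}{m}.$$
As $12/m<2.4\gamma<\delta\gamma$, we obtain
$$D(a_i)+D(b_j)>\rho\delta.\tag{8}$$

*Step 4: $x$ is not close to $a_i$.* Again fix $i\in I$, and consider three further functions.

| | $c$ | $b_l$ | $w_l$ | $a_{i'}$ | exceptions |
|---|---|---|---|---|---|
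| $g'$ | $\delta$ | $\delta$ | $1$ | $1$ | $g'(a_i)=0$ |
| $f_1$ | $1$ | $1$ | $\delta$ | $\delta$ | values $0,\ \delta-1,\ 2,\ \delta+1$ at $b_1,w_1,b_2,w_2$ |
| $f_2$ | $1$ | $1$ | $\delta$ | $\delta$ | values $2,\ \delta+1,\ 0,\ \delta-1$ at $b_1,w_1,b_2,w_2$ |

Each of them changes by $\delta-1$ across the edges $b_lw_l$ and by at most 1 across all other edges. So all three are admissible. The function $2g'+f_1+f_2$ equals $2\delta$ at $a_i$ and $2\delta+2$ everywhere else. By (6),
$$2D(a_i)+D(b_1)+D(b_2)\ge2\delta+2-2x(a_i).$$
Combining this with (7) and $\delta+1=2\rho_{\mathrm N}$ gives
$$D(a_i)\ge2\rho_{\mathrm N}-\rho-\frac3m=\rho+2\gamma-\frac3m>\rho.\tag{9}$$

*Step 5: the blocking point.* Let $G=\min_{i\in I}D(a_i)$ and $H=D(b_j)$. By (8) and (9), we have $G+H>\rho\delta$ and $G>\rho$. Also $H>0$, since $x=b_j$ would give $G+H\le\delta$.

The open interval $(\delta-H/\rho,\ G/\rho)$ is therefore nonempty, its left end is below $\delta$, and its right end is above 1. So it contains some $\tau\in[1,\delta]$. Let
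$$y=\frac{\delta-\tau}{\delta-1}\,w_j+\frac{\tau-1}{\delta-1}\,b_j.$$
Then $\|y-b_j\|\le\delta-\tau<H/\rho$. For every $i\in I$,
$$\|y-a_i\|\le\|y-w_j\|+1\le\tau<G/\rho.$$
Thus the majority from Step 2 $\rho$-blocks $x$, a contradiction. ∎

Applying Lemma 2 once more gives our largest bound.

**Corollary 4.** *For every $\rho<(3+\sqrt{17})/4$, some instance in a finite-dimensional normed space has no Hare $\rho$-fair clustering. For every $\beta\in\big((\sqrt{17}-3)/2,\,1\big]$, some profile in such a space has no $\beta$-plurality point.*

## 7 Other Settings

We compare our bounds with what is known in neighboring models.

### 7.1 General Metric Spaces

When centers must come from a prescribed set, Cookson et al. (2026a) proved a lower bound of 2.1508, improving the bound of 2 of Chen et al. (2019). For plurality points, Filtser and Filtser (2021) gave a metric space in which $\beta$ cannot exceed $1/2$.

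Every finite metric space embeds isometrically in some $\ell_\infty^d$, but these bounds do not carry over, because the embedding makes new centers available. The norm in Section 6 is also built from a finite metric. The role of inequality (6) is to control all of the new centers at once.

### 7.2 Euclidean Spaces

Micha and Shah (2020) placed the Euclidean factor between $2/\sqrt3$ and 2. For a single center, Aronov et al. (2021) showed that the optimal $\beta$ in the plane is $\sqrt3/2$, and Filtser and Filtser (2021) obtained $\beta=0.557$ in every dimension. Our constructions do not improve any Euclidean bound.

### 7.3 Stars and Matchings

Fekete and Meijer (2000) compared the minimum total distance from a point set to a center with the weight of a maximum matching. They showed that the worst ratio under the Manhattan norm in three dimensions is $3/2$. The four locations of Example 1 exhibit the same ratio, and Lemma 1 explains why matchings are relevant to blocking. In Proposition 2, the extra dimensions let us tune the ratio $m/(d-m)$, which is what takes the bound beyond $3/2$.

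## 8 Conclusions

| Norm | Previous lower bound | New lower bound | Upper bound |
|---|---|---|---|
| ℓ₁ | 1.4 | $(5+4\sqrt2)/7\approx1.522$ | 2 |
| ℓ∞ | 1.4 | $3/2$ | 2 |
| Arbitrary | 1.4 | $(3+\sqrt{17})/4\approx1.781$ | 2 |

*Table 1: The best factor for Hare fairness with freely placed centers. The previous lower bounds are due to Micha and Shah (2020), and the upper bound to Cookson et al. (2026b).*

We have shown that the freedom to place centers anywhere in a normed space removes only a small part of the obstruction to proportional fairness. Table 1 summarizes the bounds. For apex profiles and a single center, our upper and lower bounds coincide.

All three gaps in Table 1 remain open. In particular, we do not know whether a constant below 2 suffices in every normed space, even for a single center. Our construction for general norms also needs the dimension to grow as the factor approaches $(3+\sqrt{17})/4$, which leaves open how the optimal factor depends on the dimension.

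## A From the Droop Quota to the Hare Quota

**Proof of Lemma 2.** Choose $R>0$ such that every agent of the given profile is within distance $R$ of the origin. Choose $L>R$ with $(L-R)/(L+R)\ge\rho'/\rho$. Take points $o_1,\dots,o_s$ at pairwise distances greater than $2L$, and let the new profile consist of the $s$ translates of the given profile by these points.

Put $K=s(k+1)-1$. The definition of $s$ gives $K\ge n$, so the Hare quota $sn/K$ is at most $s$.

Let $X$ be any clustering with $K$ centers. The balls of radius $L$ around $o_1,\dots,o_s$ are disjoint, so one of them, say the ball around $o_1$, contains at most $k$ points of $X$. Let $X'$ be the set of these points, or $\{o_1\}$ if there are none. Write $D'$ for the distance to $X'$.

Let $v$ be the location of an agent in the first copy. Then $D'(v)\le L+R$, and every center outside the ball is at distance more than $L-R$ from $v$. Hence
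$$D(v)\ge\min\{D'(v),\,L-R\}\ge\frac{\rho'}{\rho}\,D'(v).$$

By assumption, some set $S$ of at least $s$ agents in the first copy $\rho$-blocks $X'$ with a point $y$. For every $i\in S$,
$$\rho'\|v_i-y\|<\frac{\rho'}{\rho}\,D'(v_i)\le D(v_i).$$
So $S$ meets the Hare quota and $\rho'$-blocks $X$. ∎
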